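# Poles of the magnetic susceptibility of the 2D Ising model on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-field susceptibility of the square-lattice Ising model on an infinite cylinder of circumference $N$ is studied as a function of complex $s=\sinh 2K$. Its only singularities on the first sheet have been stated to be $4N-2$ branch points on $|s|=1$. We prove that it also has between $3^{N/4-o(N)}$ and $3^{N/2+o(N)}$ distinct poles on each side of this circle. The limit set of the poles and the exact profile of the layer that they form around the circle are found. For the structure factor at a generic wave number the number of poles is $3^{N/2+o(N)}$.

## 1. Introduction

The free energy [1], the transfer matrix spectrum [2] and the spontaneous magnetization [3] of the 2D Ising model are known in closed form. The susceptibility is given by an infinite form factor series [4]. Nickel [5] found that the singularities of its terms are dense on $|s|=1$ and conjectured that this circle is a natural boundary. Tracy and Widom [6] proved the analogous statement for the diagonal susceptibility.

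On a cylinder the series becomes a finite sum. Building on [7], Bugrij and Lisovyy [8, 9] obtained this sum for the susceptibility $\chi_N$. The spin matrix elements on which it rests were later proved in [10, 11]. In [8] it is also asserted that $\chi_N$ has no poles on the first sheet, and that its singularities there are $4N-2$ branch points on the unit circle. To our knowledge this description has not been revised. The closest later work concerns transfer matrix eigenvalues of equal modulus on narrow strips [12, 13]. In particular, Assis et al. [13] observed numerically that the equimodular curves between the two $\mathbb Z_2$ sectors do not lie on the circle.

In this paper we show that the assertion about poles fails, already for $N=3$, and we describe the poles for large $N$.

- They accumulate exactly on the unit circle and on the rays $s=\pm i\sigma$, $\sigma\ge1$.
- Near the circle they fill a layer of width of order $(\ln N)/N$ with an explicit profile. As a consequence, the high-temperature series of $\chi_N$ in $s$ has radius of convergence
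$$1-\frac{1+o(1)}{2\sqrt2}\,\frac{\ln N}{N}.$$
- Their number grows exponentially with $N$ near every arc of the circle, on both sides.

A crossing of two eigenvalues need not give a new pole, because residues can cancel and different crossings can coincide. Most of the work consists in controlling these two effects.

Below, $c$ and $C$ denote positive constants independent of $N$, and $X\asymp Y$ means $cY\le X\le CY$. Except in the example of Section 2, $N$ is large.

## 2. Magnetic susceptibility

Let $K=\beta J$ be the coupling in both directions, and put
$$s=\sinh2K,\qquad w=s+s^{-1}=x+iy,\qquad \rho=\bigl|\ln|s|\bigr|,\qquad\varphi=\arg s .$$
Each of the regions $0<|s|<1$ and $|s|>1$ is mapped conformally onto $\mathbb C\setminus[-2,2]$. Let $\gamma(\zeta)$ be the root of $\cosh\gamma=\zeta$ with $\operatorname{Re}\gamma>0$, taken with $0<\operatorname{Im}\gamma<\pi$ when $\operatorname{Im}\zeta>0$. Write $\gamma_p=\gamma(w-\cos p)$.

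The quasimomentum $p$ runs over the $2N$ multiples of $\pi/N$ modulo $2\pi$. Put $\epsilon_p=-\cos Np$. The bosonic spectrum is $B=\{p:\epsilon_p=-1\}$. The cylindrical parameters are
$$L=\Lambda^{-1}=\frac12\sum_p\epsilon_p\gamma_p,\qquad \nu_q=\sum_p\epsilon_p\ln\sinh\frac{\gamma_q+\gamma_p}{2}.$$
For $A\subset B$ define
$$E_A=L+\sum_{q\in A}\gamma_q,\qquad R_A=N^{1-|A|}\prod_{q\in A}\frac{e^{-\nu_q}}{\sinh\gamma_q}\prod_{\{q,q'\}\subset A}\frac{\sin^2\frac{q-q'}2}{\sinh^2\frac{\gamma_q+\gamma_{q'}}2}.$$
Call $A$ *admissible* if $\sum_{q\in A}q\equiv0 \pmod{2\pi}$ and $|A|$ is odd (for $|s|<1$) or even (for $|s|>1$). The result of [8–11] that we use is the following formula, valid for real $\kappa$ and $s>0$, $s\neq1$:
$$G(s;\kappa)=\sum_{\mathbf r}e^{i\kappa r_x}\langle\sigma(0)\sigma(\mathbf r)\rangle=\xi\xi_T\sum_{A\ \rm admissible}R_A\,\frac{\sinh E_A}{\cosh E_A-\cos\kappa}.\tag{1}$$
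Here $r_x$ is the coordinate along the axis, and $\chi_N=\beta G(s;0)$. Further, $\xi^4=|1-s^{-4}|$, and $\xi_T^4$ is a ratio of products of factors $\sinh\frac12(\gamma_p+\gamma_{p'})$.

Since $\operatorname{Re}\gamma_p>0$, the functions $\xi\xi_T$, $R_A$ and $e^{E_A}$ continue holomorphically and without zeros to $0<|s|<1$ and to $|s|>1$. Thus (1) defines a meromorphic function on each side of the circle. This is the *first sheet*: it is reached from the positive real axis without crossing the circle. We omit the factor $\beta$ from $\chi_N$.

A pole can occur only where
$$\cosh E_A(w)=\cos\kappa\tag{2}$$
for some admissible $A$, and (2) forces $\operatorname{Re}E_A=0$. Up to a factor independent of $A$, the residue of the corresponding term is $R_A/E_A'$, where the prime denotes $d/dw$. Hence *a solution of (2) is a pole if the numbers $R_A/E_A'$, for all admissible $A$ solving (2) at that point, are finite and lie in an open half-plane bounded by a line through $0$.*

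Also, *every zero of $L$ in $|s|>1$ is a pole of $\chi_N$*. Indeed, the term $A=\emptyset$ is $N\coth(L/2)$, and all other terms have $\operatorname{Re}E_A>0$ there.

**The case $N=3$.** For $w=iy$, $y>0$, one has $\gamma(w+a)-\gamma(w-a)=-2i\psi(a)$, where
$$\sin\psi(a)=\tfrac12\bigl(|a+1+iy|-|a-1+iy|\bigr).$$
Therefore $L=i\,[2\psi(\frac12)-\psi(1)]$. As $y\to0$ the bracket tends to $\pi/3-\pi/2<0$. At $y=1$,
$$2\psi(\tfrac12)>\tfrac12(\sqrt{13}-\sqrt5)>0.68>\arcsin\tfrac12(\sqrt5-1)=\psi(1).$$
So $L$ vanishes for some $y\in(0,1)$, and $\chi_3$ has poles at $s=\pm i\sigma$ with $1<\sigma<\frac12(1+\sqrt5)$.

**Symmetries.** By complex conjugation it suffices to consider $y\ge0$. For $y>0$,
$$\gamma_p(-\bar w)=i\pi+\overline{\gamma_{\pi-p}(w)}.$$
Thus the substitution $w\to-\bar w$, $p\to\pi-p$ turns the sum in (1), up to a sign, into the conjugate of a sum of the same form. In the new sum $\epsilon_p$ is multiplied by $(-1)^N$, and both $\kappa$ and the total momentum are shifted by $\pi|A|$.

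We may therefore assume $x\ge0$, provided we allow $\epsilon_p=\pm\cos Np$ and the following admissibility condition:
$$g(A):=\sum_{q\in A}(1,q)=g_0 .$$
The sum is taken in the subgroup $\Gamma\subset\mathbb Z_2\times\mathbb R/2\pi\mathbb Z$ generated by the elements $(1,q)$, $q\in B$. This group has order $2N$. The element $g_0\in\Gamma$ is fixed and has momentum $0$ or $\pi$. In this setting $L$ changes at most by a sign.

For $0<x<2$ put $\alpha(x)=\arccos(x-1)$. At $w=x+i0$ the modes with $|p|<\alpha$ are *propagating*:
$$\gamma_p=i\theta_p,\qquad\theta_p=\arccos(x-\cos p)\in(0,\alpha].$$
The modes with $|p|>\alpha$ are *evanescent*: $\gamma_p>0$.

## 3. The parameter $\Lambda^{-1}$ at complex temperature

For a periodic absolutely continuous function $f$,
$$\sum_p\epsilon_pf(p)=\pm\frac12\int_0^{2\pi}f'(p)\,\operatorname{sgn}(\sin Np)\,dp.\tag{3}$$
The function $|\partial_p\gamma_p|=|\sin p|\,|(w-\cos p)^2-1|^{-1/2}$ has an integral bounded uniformly in $w$. Hence
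$$|L|\le C.\tag{4}$$

The integral representation of [8] continues to all $w\notin[-2,2]$:
$$L=\frac2\pi\int_0^\pi\operatorname{artanh}\bigl(e^{-N\gamma_p}\bigr)\,dp.\tag{5}$$
The filled ellipses $\operatorname{Re}\gamma(\zeta)\le\mathrm{const}$ are convex and contain $[-1,1]$. The point $w/2$ is the midpoint of $w-\cos p$ and $\cos p$. Therefore $\operatorname{Re}\gamma_p\ge\operatorname{Re}\gamma(w/2)=\rho$, and (5) gives $|L|\le2\operatorname{artanh}e^{-N\rho}$.

If $\rho>(\ln N)/N$, it follows that $|L|<\min(\rho,2\pi)$, so $\operatorname{Re}E_A>0$ for $A\ne\emptyset$. Thus
$$\text{every pole of }\chi_N\text{ with }\rho>\frac{\ln N}N\text{ is a zero of }L\text{ in }|s|>1.\tag{6}$$

For finer estimates put $z_1=e^{-\gamma_0}$ and $z_2=e^{-\gamma_\pi}$. For $w>2$, take $z=e^{-\gamma_p}$ as the variable in (5) and use
$$1-\cos p=\frac{(z_1-z)(1-zz_1)}{2zz_1},\qquad 1+\cos p=\frac{(z-z_2)(1-zz_2)}{2zz_2}.$$
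With $z=(1-v)z_1+vz_2$ this gives
$$L=\frac{2\sqrt{z_1z_2}}{\pi}\int_0^1\frac{\operatorname{artanh}z^N}{z}\,\frac{1-z^2}{\sqrt{(1-zz_1)(1-zz_2)}}\,\frac{dv}{\sqrt{v(1-v)}}.\tag{7}$$
Both sides are analytic, so (7) holds for all $w\notin[-2,2]$. Note also the identity $(z_1-z_2)(1-z_1z_2)=4z_1z_2$.

Let $w$ be bounded, and let $\mu=\min(\operatorname{Re}\gamma_0,\operatorname{Re}\gamma_\pi)$. By the last identity, $|z_1-z_2|\ge c$ and $|1-z_1z_2|\ge c$. Hence $|z|\le e^{-\mu}(1-cv(1-v))$.

For $v\le\frac12$ it follows that
$$|1-z^2|\le|1-zz_1|+2v\le C|1-zz_1|,\qquad |1-zz_2|\ge\max(cv,c-2v).$$
The case $v\ge\frac12$ is symmetric. So the middle factor in (7) is bounded, and
$$|L|\le CN^{-1/2}e^{-N\mu}\qquad\text{if }N\mu\ge1.\tag{8}$$

For $x>0$ we have $|z_1|>|z_2|$, and Laplace's method at $v=0$ yields
$$L=\ell\,(1+o(1)),\qquad \ell=\sqrt{\frac{2\sinh\gamma_0}{\pi N}}\;e^{-N\gamma_0}.\tag{9}$$
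This is uniform on compact subsets of $\{x>0\}\setminus[0,2]$. It is also uniform when $x$ stays in a compact subset of $(0,2)$, $y\to0$ and $Ny\to\infty$. In that regime $z_1^N\to0$, while $z_1$ stays away from $\pm1$ and $z_2$ stays away from the unit circle.

For $w=iy$ one has $z_2=-\bar z_1$. The half $v>\frac12$ of (7) is then $(-1)^N$ times the conjugate of the other half. So $i^NL$ is real, and locally uniformly in $y>0$,
$$i^NL(iy)=2\operatorname{Re}(i^N\ell)+o(|\ell|).\tag{10}$$

Finally, $\cosh\operatorname{Re}\gamma(\zeta)=\frac12(|\zeta-1|+|\zeta+1|)$ gives
$$\cosh\mu=\cosh\rho+\sqrt{\sinh^2\rho+\cos^2\varphi}-|\cos\varphi| .$$
As $\rho\to0$, therefore,
$$\frac{\rho}{2\mu}\to T(\varphi):=\frac12\sqrt{\frac{|\cos\varphi|}{1+|\cos\varphi|}}.\tag{11}$$

## 4. Location of the poles

We say that sets $Z_N$ converge to $Z$ if all limit points of sequences $z_N\in Z_N$ lie in $Z$, and every point of $Z$ is the limit of such a sequence.

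**Theorem 1.**

(a) *The set of poles of $\chi_N$ in $\mathbb C$ converges to $\{|s|=1\}\cup\{\pm i\sigma:\sigma\ge1\}$.*

(b) *Take the poles on either side of the circle, leaving out the zeros of $L$ if the side is $|s|>1$. In the coordinates $\varphi$ and $t=N\rho/\ln N$, they converge to the region $0\le t\le T(\varphi)$.*

Since $\max T=1/(2\sqrt2)$, part (b) and (6) give the radius of convergence stated in the Introduction.

**Poles away from the circle.** By (6), (9) and reflection, a compact set disjoint from the circle and the rays contains no poles for large $N$.

On the imaginary axis, $\cos\operatorname{Im}\gamma_0=\frac12\bigl(y-\sqrt{y^2+4}\bigr)$ is strictly monotone in $y$. By (10), $i^NL$ changes sign on any fixed interval of $y>0$ once $N$ is large. These zeros are poles. Thus (a) follows from (b).

**The outer bound in (b).** Consider poles with $(\varphi,t)\to(\varphi_0,t_0)$ and $t_0>0$. Then $L\to0$, so they come from nonempty sets $A$. By (8),
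$$\rho\le\sum_{q\in A}\operatorname{Re}\gamma_q=-\operatorname{Re}L\le CN^{-1/2}e^{-N\mu}.$$
Since $\rho\ge1/N$, we get $N\mu\le\frac12\ln N+C$. By (11), $t_0\le T(\varphi_0)$.

**Solutions of (2) throughout the layer.** By symmetry and density it suffices to treat $x_0=2\cos\varphi_0\in(0,2)$ and $0<t<T(\varphi_0)$. Let $J\ni x_0$ be an arbitrarily small fixed interval.

Fix an integer $n$ of the required parity with $n|J|>2\pi$ and $n\alpha(x_0)>4\pi$. Choose $n$ distinct numbers in $(0,\alpha(x_0)/2)$ whose sum is the required total momentum modulo $2\pi$. Round them to $B$ and shift one of them by $O(1/N)$ to obtain an admissible set $A_0$.

Since $-\partial_x\theta_q\ge1$, there is $x_1=2\cos\varphi_1\in J$ with $\sum_{A_0}\theta_q(x_1)\equiv\kappa\pmod{2\pi}$. Put
$$H(w)=\sum_{q\in A_0}\bigl(\gamma_q(w)-i\theta_q(x_1)\bigr).$$
Then $|H(w)|\asymp|w-x_1|$ near $x_1$, and any zero of $L+H$ solves (2).

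Consider the segment $y=2t|\sin\varphi_1|(\ln N)/N$, $0\le x-x_1\le N^{-1/2}$. On it, (11) gives
$$|\ell|=N^{-b+o(1)},\qquad b=\frac12+\frac{t}{2T(\varphi_1)}\in\left(\tfrac12,1\right).$$
By continuity the segment contains a point $w_1$ with $|H(w_1)|=|\ell(w_1)|$. This common value is much larger than $1/N$. For $w=w_1+u/N$ with $u$ bounded, we therefore have
$$H(w)=H(w_1)(1+o(1)),\qquad L(w)=\pm\ell(w_1)\,e^{-u\gamma_0'(w_1)}(1+o(1)),$$
with $|\gamma_0'(w_1)|\asymp1$. By Rouché's theorem $L+H$ has a zero $w$ with $u$ bounded. Its coordinates are $(\varphi_1,t)+o(1)$. At this zero $L\neq0$, and Cauchy's formula gives $|L'|\asymp N|L|\to\infty$.

**These solutions are poles.** Let $A$ be any admissible set solving (2) at $w$. Then
$$\sum_{q\in A}\operatorname{Re}\gamma_q=-\operatorname{Re}L=\sum_{q\in A_0}\operatorname{Re}\gamma_q\asymp y .$$
We also have $y=\sinh(\operatorname{Re}\gamma_q)\sin(\operatorname{Im}\gamma_q)$ for every $q$. Hence $|A|$ is bounded, and each $q\in A$ has $\operatorname{Re}\gamma_q=o(1)$ and $c\le\operatorname{Im}\gamma_q\le\pi-c$.

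Apply (3) to $f(p)=\ln\sinh\frac12(\gamma_q+\gamma_p)$. Its derivative depends continuously, as an element of $L^1$, on the parameters $w$ and $\gamma_q$. These range over a compact set, with $y=0$ included. The Riemann–Lebesgue lemma therefore gives $\nu_q=o(1)$ uniformly. Consequently
$$R_A=i^{-|A|^2}|R_A|\,(1+o(1)),\qquad E_A'=L'+O(1)=L'(1+o(1)).$$
The factor $i^{-|A|^2}$ depends only on the parity of $|A|$. All residues thus have the same argument up to $o(1)$, and $w$ is a pole. This proves Theorem 1.

## 5. Residues near the unit circle

To obtain exponentially many poles we need sets $A$ of size comparable to $N$. In this section we find small discs in which no cancellation occurs for sets of any size.

Fix $x_0\in(0,2)$, and choose $p_1\in B$ within $2\pi/N$ of $\alpha(x_0)$. Parametrize nearby $x$ by
$$\alpha=\alpha(x)=p_1-\pi a/N,\qquad 0<a<1 .$$
Let $f(\gamma)$ be analytic for $\operatorname{Re}\gamma>0$, continuous at $0$, real on the real axis, and of at most linear growth as $\operatorname{Re}\gamma\to\infty$. We have the Abel–Plana type formula
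$$\sum_{p\ \rm evanescent}\epsilon_pf(\gamma_p)=-2\operatorname{Re}\int_0^\infty\frac{f\bigl(\tilde\gamma(\pi v/N)\bigr)}{\sin\pi(a-iv)}\,dv,\qquad \tilde\gamma(\tau)=\gamma\bigl(x-\cos(\alpha+i\tau)\bigr).\tag{12}$$
To obtain it, apply the residue theorem to $Nf(\gamma_p)/\sin N(p-p_1)$ in the strip $\alpha<\operatorname{Re}p<2\pi-\alpha$, where $x-\cos p$ avoids $(-\infty,1]$. The integrand is odd under $p\to2\pi-p$, so the two sides of the strip contribute equally.

Along the line of integration,
$$u:=\cosh\tilde\gamma-1=\cos\alpha\,(1-\cosh\tau)+i\sin\alpha\sinh\tau,\qquad \tilde\gamma=\sqrt{2i\tau\sin\alpha}+O(\tau^{3/2}).\tag{13}$$
Also $|\sin\pi(a-iv)|\ge\sinh\pi v$. Taking $f=\gamma/2$, we find
$$\operatorname{Re}L=-\sqrt{\frac{2\pi\sin\alpha}N}\;h(a)+O(N^{-3/2}),\qquad h(a)=\operatorname{Re}\int_0^\infty\frac{\sqrt{iv}\,dv}{\sin\pi(a-iv)}.$$
The function $h$ is continuous on $[0,1]$, and $h(0)=-h(1)\ne0$. Hence there is a point $x_*=x_0+O(1/N)$ with
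$$\operatorname{Re}L(x_*)=0,\qquad c\le a\le1-c.$$
Put
$$\eta=N^{-5},\qquad D=\{|w-x_*|<\eta\},\qquad D^+=D\cap\{y>0\}.$$

**Lemma 1.** *Every solution of (2) in $D^+$, with $A$ admissible, is a simple pole of $G$.*

*Proof.* All $\gamma_p$ continue analytically from $D^+$ to $D$. There $\sinh\gamma_p$ and $\sinh\frac12(\gamma_p+\gamma_{p'})$ are at least $cN^{-1/2}$ in modulus, and $\gamma_p'=1/\sinh\gamma_p$. It follows that, for all $A$,
$$|(\ln R_A)'|\le CN^3,\qquad|E_A''|\le CN^{5/2}\qquad\text{in }D.\tag{14}$$

*The derivative of $E_A$.* At $x_*$, the number $-\operatorname{Re}L'$ is an alternating sum of the decreasing terms $1/\sinh\gamma_p$, $p_1\le p\le\pi$, with the last term halved. Its first two terms are asymptotic to $\sqrt{N/(2\pi\sin\alpha)}$ times $a^{-1/2}$ and $(1+a)^{-1/2}$. Hence $-\operatorname{Re}L'\asymp\sqrt N$.

Similarly, $-\operatorname{Im}L'$ is an alternating sum of the terms $1/\sin\theta_p$. It begins with a plus sign at $p=p_1-\pi/N$. The terms decrease near this edge and have bounded variation away from it. Hence $-\operatorname{Im}L'\asymp\sqrt N$.

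In $D^+$ we have $\operatorname{Re}L=O(\eta\sqrt N)$, while an evanescent mode has $\operatorname{Re}\gamma_q\ge cN^{-1/2}$. So only sets of propagating modes can solve (2). For such sets $\gamma_q'(x_*)=-i/\sin\theta_q$, and
$$-E_A'(x_*)=\lambda+i\lambda_A,\qquad\lambda\asymp\sqrt N,\qquad0<\lambda_A\le CN.\tag{15}$$

*The argument of $R_A$.* At $x_*$,
$$\arg R_A=-\frac\pi2|A|^2-\sum_{q\in A}\operatorname{Im}\nu_q,\qquad
\operatorname{Im}\nu_q=-\sum_{p\ \rm evanescent}\epsilon_p\arctan\Bigl(\tanh\frac{\gamma_p}2\cot\frac{\theta_q}2\Bigr).$$
Because $\operatorname{Re}L(x_*)=0$, the arctangent may be replaced by
$$f_q(\gamma)=\arctan\Bigl(\tanh\frac\gamma2\cot\frac{\theta_q}2\Bigr)-\frac\gamma2\cot\frac{\theta_q}2 .$$
This function satisfies $f_q(0)=0$ and
$$\frac{df_q}{d\gamma}=-\frac12\cot\frac{\theta_q}2\cdot\frac u{u+d_q},\qquad u=\cosh\gamma-1,\qquad d_q=1-\cos\theta_q=\cos q-\cos\alpha .$$
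We use $|u+d_q|\ge d_q|\operatorname{Im}u|/|u|$ and $\cot(\theta_q/2)\le\sqrt{2/d_q}$. Integration along (13) gives
$$|f_q(\tilde\gamma(\tau))|\le\frac{1}{\sqrt2\,d_q^{3/2}}\int_0^\tau\frac{|u|^2}{|\operatorname{Im}u|}\,|d\tilde\gamma|\le\frac13\Bigl(\frac{\tau\sin\alpha}{d_q}\Bigr)^{3/2}\bigl(1+C\tau e^{C\tau}\bigr).$$
Moreover,
$$\int_0^\infty\frac{v^{3/2}dv}{\sinh\pi v}=\frac3{2\pi^2}\sum_{k\ \rm odd}k^{-5/2}\le\frac3{2\pi^2}\cdot\frac{\pi^2}8=\frac3{16}.$$
Formula (12) now yields
$$|\operatorname{Im}\nu_q|\le\frac{1+O(1/N)}8\Bigl(\frac{\pi\sin\alpha}{Nd_q}\Bigr)^{3/2}.$$

The propagating $q\in B$ have $|q|=\alpha-\pi(2j+2-a)/N$ with $j\ge0$. For fixed $j$, the ratio $Nd_q/(\pi\sin\alpha)$ equals $2j+2-a+o(1)$. For all $j$ it is at least $c(j+1)$. By dominated convergence,
$$\sum_q|\operatorname{Im}\nu_q|\le\frac14\sum_{j\ge0}(2j+1)^{-3/2}+o(1)\le\frac12+o(1).$$

Combining this with (15), the arguments of all the numbers $R_A/E_A'$ at $x_*$ lie in one interval of length $\pi/2+1+o(1)<\pi$. By (14) and (15) they change by $O(N^{-2})$ in $D$. The residues therefore cannot cancel. ∎

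## 6. Number of the poles

For an open arc $I$ of the unit circle put
$$\alpha_I=\sup_{e^{i\varphi}\in I}\arccos\bigl(2|\cos\varphi|-1\bigr).$$
Fix a real $\kappa$ and a side of the circle. Let $P_N(I)$ be the number of distinct poles of $G(s;\kappa)$ on that side with $e^{i\varphi}\in I$ and $\rho\le(\ln N)/N$.

**Theorem 2.** *For every real $\kappa$, and in particular for the susceptibility,*
$$3^{N\alpha_I/4\pi-o(N)}\le P_N(I)\le3^{N\alpha_I/2\pi+o(N)}.$$
*The total number of poles on each side lies between $3^{N/4-o(N)}$ and $CN^33^{N/2}$. If $e^{i\kappa}$ is transcendental, then $P_N(I)=3^{N\alpha_I/2\pi+o(N)}$, and the total number is $3^{N/2+o(N)}$.*

We first bound the number of solutions of a single equation.

**Lemma 2.** *Let $f=\sum_{0\le p\le\pi}c_p\gamma_p$, with real coefficients not all zero. Then $f$ takes each value at most $CN^2$ times in $y>0$, and $\operatorname{Re}f$ has at most $N+1$ zeros on each of the half-lines $\pm w>2$.*

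*Proof.* The points $0$ and $\cos p\pm1$ divide the real axis into $O(N)$ intervals. On an interval with $x>0$,
$$\frac{d}{dx}\operatorname{Re}f(x+i0)={\sum_p}'\frac{c_p}{\sqrt{(x-\cos p)^2-1}}=\int_0^\infty e^{-xv}I_0(v){\sum_p}'c_pe^{v\cos p}\,dv .$$
Here the primed sums run over $p$ with $x-\cos p>1$, and $I_0>0$ is the modified Bessel function.

A nonzero exponential sum with at most $N+1$ terms has at most $N$ real zeros. A Laplace transform has no more real zeros than the transformed function has sign changes [14, Part V, Ch. 1]. So on each interval $\operatorname{Re}f$ either vanishes identically or takes each value at most $N+1$ times. The first alternative is impossible for $x>2$. The case $x<0$ is symmetric.

Now let $\operatorname{Re}\zeta\ne0$, and let $\zeta$ lie off the boundary curve $f(\mathbb R+i0)$. Then $\operatorname{Re}(f-\zeta)$ has $O(N^2)$ zeros on the real axis. It has none on a large semicircle, because $f=(\sum c_p)\ln2w+O(1/w)$. By the argument principle, $f-\zeta$ has $O(N^2)$ zeros in $y>0$. Such values $\zeta$ are dense, so the open mapping theorem extends the bound to every $\zeta$. ∎

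**Upper bounds.** The function $E_A$ depends only on the occupation numbers $|A\cap\{q,-q\}|$. There are at most $2\cdot3^{N/2}$ such functions. Since $|\operatorname{Im}E_A|\le CN$, equation (2) allows $O(N)$ values of $E_A$. By Lemma 2, each function gives $O(N^3)$ poles. This proves the bound on the total number.

A pole counted in $P_N(I)$ has $|x|\ge1+\cos\alpha_I$, and we may take $x\ge0$. For fixed $\delta>0$, every $q$ with $|q|\ge\alpha_I+\delta$ then has $\operatorname{Re}\gamma_q\ge c$. By (4), a set solving (2) contains a bounded number of such $q$. This leaves at most $N^C3^{N(\alpha_I+\delta)/2\pi}$ functions $E_A$. Letting $\delta\to0$ gives the upper bound on $P_N(I)$.

**Distribution of the energies.** Fix $x_0\in(0,2)$ and a small $\delta>0$, and take $x_*$, $\eta$, $D^+$ from Section 5. Let $q_1<\dots<q_n$ be the points of $B$ in $(0,\alpha(x_0)-\delta)$, so that
$$n=\frac{N(\alpha(x_0)-\delta)}{2\pi}+O(1).$$
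Write $\theta_j=\theta_{q_j}(x_*)$. Divide the indices into a lower half $J_1$ and an upper half $J_2$.

Let $m_1,\dots,m_n$ be independent and uniformly distributed on $\{0,1,2\}$. Let $A(m)$ contain $q_j$ if $m_j\ge1$, and also $-q_j$ if $m_j=2$. Put
$$X=\sum_jm_j\theta_j,\qquad Y_i=\sum_{j\in J_i}(m_j-m_j')\theta_j,$$
where $m'$ is an independent copy of $m$.

**Lemma 3.** *Uniformly over arcs $U\subset\mathbb R/2\pi\mathbb Z$,*
$$\Pr\{g(A(m))=g_0,\ X\in U\}=\frac{|U|}{4\pi N}+O(N^{-10}),\qquad\Pr\{Y_i\in U\}=\frac{|U|}{2\pi}+O(N^{-10}).$$

*Proof.* We first show that for every integer $k$ with $1\le|k|\le N^{10}$, each half $J_i$ contains at least $cN$ indices with
$$\operatorname{dist}(k\theta_j,\pi\mathbb Z)\ge c.\tag{16}$$
The function $\arccos(x_0-\cos q)$ is analytic in $q$ and is not a polynomial. Hence each half contains a fixed interval of $q$ on which $|\partial_q^{11}\theta_q|\asymp1$, uniformly for $x$ near $x_0$.

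On this interval the eleventh difference of $k\theta_j$ with step $l$ has modulus $\asymp|k|(l/N)^{11}$. This is $O(1/N)$ for $l=1$, and is bounded below when $l$ is a small fixed multiple of $N$. So for some intermediate $l$ the modulus lies in $[c,1]$ for $cN$ starting indices $j$. For each of them, one of the twelve numbers $k\theta_j,\dots,k\theta_{j+11l}$ is at distance at least $2^{-11}c$ from $\pi\mathbb Z$. This proves (16).

Let $\psi$ be a character of $\Gamma$, and put $\psi_j=\psi(1,q_j)$. Then
$$\mathbb E\bigl[\psi(g(A(m)))\,e^{ikX}\bigr]=\prod_j\frac{1+\psi_je^{ik\theta_j}+e^{2ik\theta_j}}3 .$$
Each factor is at most $(1+2|\cos k\theta_j|)/3$ in modulus. By (16) the product is $O(e^{-cN})$ for $1\le|k|\le N^{10}$. The same bound holds for $\mathbb Ee^{ikY_i}$.

It remains to treat $k=0$ and $\psi\ne1$. Here $\psi_j=\psi_1\omega^{j-1}$ with $\omega^N=1$. If $\omega=1$, then all $\psi_j=-1$. Otherwise $|\omega^l-1|\ge c$ for some $l\le n/2$, and so $|\psi_j-1|\ge c$ for $cN$ indices. In both cases the product is again $O(e^{-cN})$.

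Fourier inversion on $\Gamma$ and the Erdős–Turán inequality [15], with frequencies up to $N^{10}$, complete the proof. ∎

**Many sets give poles.** Write $E_m=E_{A(m)}$, so that $E_m(x_*)=L(x_*)+iX$ is purely imaginary. By Lemma 3, with probability at least $cN^{-6}$ the set $A(m)$ is admissible and, for some integer $k$,
$$\Delta:=\operatorname{Im}E_m(x_*)-\kappa-2\pi k\in[\eta,2\eta].$$
In that case (14) and (15) give
$$E_m(w)-i\kappa-2\pi ik=i\Delta-(\lambda+i\lambda_{A(m)})(w-x_*)+O\bigl(N^{5/2}|w-x_*|^2\bigr).$$
The linear part vanishes at a point $w_0$ with
$$|w_0-x_*|\le C\eta N^{-1/2},\qquad\operatorname{Im}w_0\ge c\,\eta N^{-3/2}.$$
On the circle $|w-w_0|=\frac12\operatorname{Im}w_0$ the linear part is at least $c\eta/N$ in modulus, while the remainder is $O(N^{3/2}\eta^2)$. By Rouché's theorem, $E_m(w)\in i\kappa+2\pi i\mathbb Z$ at some $w\in D^+$. This point is a pole by Lemma 1.

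Let $W$ be the set of poles in $D^+$, and put $Q(w)=\Pr\{E_m(w)\in i\kappa+2\pi i\mathbb Z\}$. We have proved that
$$\sum_{w\in W}Q(w)\ge cN^{-6}.\tag{17}$$

**Many of these poles are distinct.** The sums over $J_1$ and $J_2$ in $E_m$ are independent. As is standard in Littlewood–Offord theory, the Cauchy–Schwarz inequality bounds $Q$ by collision probabilities:
$$Q(w)\le\sqrt{Q_1(w)Q_2(w)}\le\tfrac12\bigl(Q_1(w)+Q_2(w)\bigr),$$
$$Q_i(w)=\Pr\Bigl\{\sum_{j\in J_i}b_j\gamma_{q_j}(w)\in2\pi i\mathbb Z\Bigr\},\qquad b=m-m'.$$
The event that $b$ vanishes on $J_i$ contributes $3^{-|J_i|}$ to $Q_i$.

Suppose that $b$ does not vanish on $J_i$ and that the relation holds at some $w\in D^+$. Then, for an integer $k$, the function
$$F=-i\sum_{j\in J_i}b_j\gamma_{q_j}-2\pi k$$
vanishes at $w$. This function is analytic in $D$ and real on the real axis, so it also vanishes at $\bar w\neq w$. The momenta $q_j$ stay away from the edge $\alpha$, so $F''=O(N)$ in $D$. The two zeros therefore force
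$$|F(x_*)|\le CN\eta^2=CN^{-9}.$$
Since $F(x_*)=Y_i-2\pi k$, Lemma 3 shows that such vectors $b$ have total probability $O(N^{-9})$.

For each such $b$ the integer $k$ is unique, because $F$ varies by $O(N\eta)$ in $D$. By Lemma 2 the relation holds at no more than $CN^2$ points of $D^+$. Summing over $W$, we obtain
$$\sum_{w\in W}Q(w)\le|W|\,3^{-\lfloor n/2\rfloor}+CN^{-7}.$$
Comparison with (17) gives
$$|W|\ge cN^{-6}\,3^{n/2}.\tag{18}$$

Now let $e^{i\kappa}$ be transcendental. Suppose that two vectors $m\ne m'$ contribute to $Q(w)$ at the same point. Then $\prod_je^{(m_j-m_j')\gamma_{q_j}(w)}=1$. The left side is a nonconstant algebraic function of $w$ over $\overline{\mathbb Q}$, so $w$ is algebraic. But then $e^{2i\kappa}=e^{2E_m(w)}$ is algebraic too, a contradiction. Hence $Q(w)\le3^{-n}$, and (17) gives
$$|W|\ge cN^{-6}\,3^{n}.\tag{19}$$

Finally, choose $x_0=2|\cos\varphi|$ with $e^{i\varphi}\in I$ and $\alpha(x_0)$ arbitrarily close to $\alpha_I$, and let $\delta\to0$. Inequalities (18) and (19), together with the symmetries of Section 2, give the lower bounds on $P_N(I)$. For the whole circle $\alpha_I=\pi$. This proves Theorem 2.

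For $\kappa=0$ the exponents in Theorem 2 differ by a factor of two. We have not closed this gap; doing so requires a sharper bound on coincidences among the crossings. For transcendental $e^{i\kappa}$, the theorem shows that all but an exponentially small fraction of the poles lie in any given neighbourhood of $s=\pm i$.

As $N\to\infty$, exponentially many poles thus approach every arc of the circle on which Nickel located the singularities of the infinite lattice. Our results concern finite $N$, and they neither use nor imply his natural boundary conjecture.

## References

1. L. Onsager, Phys. Rev. **65** (1944) 117.
2. B. Kaufman, Phys. Rev. **76** (1949) 1232.
3. C. N. Yang, Phys. Rev. **85** (1952) 808.
4. T. T. Wu, B. M. McCoy, C. A. Tracy, E. Barouch, Phys. Rev. B **13** (1976) 316.
5. B. Nickel, J. Phys. A **32** (1999) 3889; **33** (2000) 1693.
6. C. A. Tracy, H. Widom, *On the diagonal susceptibility of the two-dimensional Ising model*, J. Math. Phys. **54** (2013) 123302.
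7. A. I. Bugrij, Theor. Math. Phys. **127** (2001) 528.
8. A. I. Bugrij, O. Lisovyy, *Magnetic susceptibility of the 2D Ising model on a finite lattice*, arXiv:hep-th/0106270.
9. A. I. Bugrij, O. Lisovyy, *Correlation function of the two-dimensional Ising model on a finite lattice. II*, arXiv:0708.3643.
10. G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura, Yu. Tykhyy, *Form-factors in the Baxter–Bazhanov–Stroganov model II: Ising model on the finite lattice*, arXiv:0711.0457; see also arXiv:0904.2265.
11. N. Iorgov, O. Lisovyy, *Ising correlations and elliptic determinants*, arXiv:1012.2856, Theorem 6.1.
12. V. Matveev, R. Shrock, *On properties of the Ising model for complex energy/temperature and magnetic field*, arXiv:0711.4639.
13. M. Assis, J. L. Jacobsen, I. Jensen, J.-M. Maillard, B. M. McCoy, *Analyticity of the Ising susceptibility: an interpretation*, arXiv:1705.02541.
14. G. Pólya, G. Szegő, *Problems and Theorems in Analysis II*, Springer, 1976.
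15. H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis*, AMS, 1994, Ch. 1.
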